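# Proportional Participatory Budgeting Without Knowing the Satisfaction Function

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brill, Forster, Lackner, Maly and Peters proved that one outcome can satisfy proportional justified representation up to any project (PJR-x) for all DNS satisfaction functions at once. We strengthen this theorem in three ways.

- Its hypothesis implies a strictly stronger axiom, which also protects non-cohesive groups.
- The stronger axiom is achievable in polynomial time for a strictly larger class of functions, and this class is maximal.
- For extended justified representation and the core, where exact simultaneous guarantees are impossible, the optimal simultaneous approximation factor for $n$ voters is $\ln n+O(1)$. It is achievable in polynomial time even if every voter has her own unknown satisfaction function.

We also show that finding a PJR-x outcome is NP-hard for functions arbitrarily close to the maximal class.

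## 1. Introduction

### 1.1 Setting

An instance has voters $N=\{1,\dots,n\}$, projects $P$ with costs $c(p)>0$, approval sets $A_i\subseteq P$, and a budget $b>0$. An *outcome* is a set $W\subseteq P$ with $c(W)\le b$. Let $N_p$ be the set of voters approving $p$. For $X\subseteq P$ and $S\subseteq N$, write
$$X_i=X\cap A_i,\qquad X_S=\bigcup_{i\in S}X_i,\qquad X+p=X\cup\{p\},\qquad X-p=X\setminus\{p\}.$$

A *claim* is a pair $(S,T)$ with $\emptyset\ne S\subseteq N$, $T\subseteq P$ and $c(T)\le |S|b/n$. It is *cohesive* if $T\subseteq A_i$ for all $i\in S$.

All satisfaction functions $\mu$ in this paper are additive, with $\mu(p)>0$ for every project. The *density* of $p$ is $\rho(p)=\mu(p)/c(p)$.

- $\mu$ has *decreasing density* (is DD) if $c(p)\le c(q)$ implies $\rho(p)\ge\rho(q)$.
- $\mu$ is *DNS* [1] if it is DD and, in addition, $c(p)\le c(q)$ implies $\mu(p)\le\mu(q)$.

Cost satisfaction $\mu(X)=c(X)$ and cardinality satisfaction $\mu(X)=|X|$ are both DNS.

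An outcome $W$ satisfies *PJR-x* for $\mu$ if $\mu(W_S+p)>\mu(T)$ for every cohesive claim $(S,T)$ and every $p\in T\setminus W$. For *PJR-1*, we require this only for some $p\in T\setminus W$, whenever $T\not\subseteq W$.

For $\alpha\ge1$, the outcome satisfies *$\alpha$-EJR-x* for $\mu$ if every cohesive claim has a voter $i\in S$ with $\alpha\,\mu(W_i+p)>\mu(T)$ for all $p\in T\setminus W$. The case $\alpha=1$ is EJR-x.

An outcome $W$ is *C6-priceable with budget $B$* [1] if there are payments $d_i(q)\ge0$ such that:

- $d_i(q)=0$ unless $q\in W_i$;
- $\sum_i d_i(q)=c(q)$ for every $q\in W$;
- the remainders $r_i=B/n-\sum_q d_i(q)$ are nonnegative;
- for all $p\notin W$ and $q\in W$,
$$\sum_{i\in N_p}r_i\le c(p)\quad\text{(C5)},\qquad\qquad \sum_{i\in N_p}d_i(q)\le c(p)\quad\text{(C6)}.$$

### 1.2 Best previous results

The main theorem of Brill et al. is the following.

> **Theorem [1].** An outcome that is C6-priceable with some $B>b$ satisfies PJR-x for all DNS functions.

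They verify its hypothesis for several rules, including sequential Phragmén and the cardinality version of the Method of Equal Shares (MES). They show that this version of MES can fail PJR-x outside the DNS class. They also show that EJR, even up to one project, cannot always hold for cost and cardinality satisfaction together. They ask whether voters may have different satisfaction functions, and whether PJR-x or EJR-x is achievable in polynomial time for additive non-DNS functions.

To my knowledge, theirs remains the best guarantee that holds across the DNS class. Later work gives stronger axioms when the utilities are fixed:

- Priceability implies a robust form of PJR-x for cost satisfaction (Brill and Peters [2]).
- For unit costs, priceability implies *full* PJR, or FPJR (Kalayci, Liu and Kempe [3]). Baharav, de Raaij and Totschnig [4] formulate FPJR for general costs but do not study it.
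- If additive utilities are part of the input, full justified representation up to one project is achievable in polynomial time (Neoh and Teh [5]), and the core up to one project is nonempty (Skowron [6]).

The hardness results in [1, 4, 7] concern exact axioms, not their "up to any project" relaxations.

### 1.3 New results

Let $\mathcal M$ be a class of satisfaction functions. The next two definitions cover all claims, cohesive or not. In both, the voter $i$ is chosen before the function $\mu$.

**Definition.** An outcome $W$ satisfies *uniform FPJR-x for $\mathcal M$* if every claim $(S,T)$ has a voter $i\in S$ such that
$$\mu(W_S+p)>\mu(T_i)\qquad\text{for all }\mu\in\mathcal M\text{ and all }p\in T_i\setminus W.$$

**Definition.** An outcome $W$ is in the *uniform $\alpha$-core for $\mathcal M$* if every claim $(S,T)$ has a voter $i\in S$ such that either $T_i\subseteq W$, or for every $\mu\in\mathcal M$ there is $p\in T_i\setminus W$ with
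$$\alpha\,\mu(W_i+p)>\mu(T_i).$$

On cohesive claims, the first definition is exactly PJR-x for all $\mu\in\mathcal M$. The second implies the approximate core with one added project (cf. [8]) for *every* assignment of functions $\mu_1,\dots,\mu_n\in\mathcal M$ to the voters.

**Theorem 1 (same hypothesis, stronger conclusion).** An outcome that is C6-priceable with some $B>b$ satisfies uniform FPJR-x for the DNS functions.

To compare classes across instances, call a map $s:(0,\infty)\to(0,\infty)$ a *curve*. It defines the satisfaction function $\mu_s(p)=s(c(p))$. The constant curve $1$ gives cardinality satisfaction. Two curves $s,t$ *cross* if there are $x,y$ with $s(x)/x>s(y)/y$ and $t(x)/x<t(y)/y$. A family of curves *admits* an axiom if every instance has one outcome satisfying the axiom for all curves in the family.

**Theorem 2 (the maximal class).**

- **(a)** An outcome satisfying uniform FPJR-x for all DD functions can be computed in polynomial time.
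- **(b)** A family of curves admits PJR-1 if and only if no two of its members cross.
- **(c)** A family containing the constant curve admits PJR-x if and only if $s(x)/x$ is nonincreasing for each of its members $s$.

Thus one of the two DNS conditions can be dropped entirely, and the other is necessary.

Let $H_n=1+\frac12+\dots+\frac1n$.

**Theorem 3 (simultaneous approximation of the core and EJR).**

- **(a)** For every $\alpha\ge\ln n+3$, the uniform $\alpha$-core for the DD functions is nonempty. For rational $\alpha$, a member can be computed in polynomial time.
- **(b)** An outcome satisfying $H_n$-EJR-x for all DNS functions can be computed in polynomial time.
- **(c)** Let $1\le\alpha<(1+\frac1n)H_n-1$. There is an $n$-voter instance in which, for every outcome $W$, some DNS function $\mu$ and some cohesive claim $(S,T)$ satisfy $\alpha\,\mu(W_i+p)<\mu(T)$ for all $i\in S$ and all $p\in P$.

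The optimal factor for simultaneous EJR-x over DNS therefore lies between $H_n-1$ and $H_n$. The optimal factor for the uniform core, over DNS or DD, lies between $\ln n-\frac12$ and $\ln n+3$. By contrast, every rule covered by the theorem of [1] has worst-case factor at least $n$ (Section 4.4).

**Theorem 4 (hardness just outside the class).** Fix an integer $K\ge2$. Let $s(x)=x$ for $x\ge1$ and $s(x)=(1-1/K)x$ for $x<1$. Unless P = NP, no polynomial-time algorithm always finds an outcome satisfying PJR-x for $\mu_s$, even with one voter. The same holds for EJR-x.

Theorem 3(a) gives a guarantee for voter-specific functions, as asked in [1]. Theorems 2(a) and 4 answer the complexity question of [1]: PJR-x is tractable for all DD functions, but PJR-x and EJR-x are NP-hard for additive functions in general.

**Credit for ideas.** Our rules run online algorithms on the projects in order of increasing cost. An online guarantee holds for every prefix of this order, and prefix guarantees control all DD functions at once.

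The rules for Theorems 2(a) and 3(b) adapt the online committee rules of Do, Hervouin, Lang and Skowron [9] to arbitrary costs. Those authors also prove a harmonic lower bound for online rules. Ours applies to all outcomes, however they are computed. The offers in Theorem 3(a) are in the spirit of online proportional fairness for divisible public goods (Banerjee et al. [10]). Using prefix sums for simultaneous optimization follows Goel and Meyerson [11].

## 2. Proof of Theorem 1

Fix a claim $(S,T)$. Put $Y=T\setminus W$ and $X=W_S\setminus T$. Let
$$r=\sum_{j\in S}r_j,\qquad z_q=\sum_{j\in S}d_j(q)\le c(q)\quad(q\in X).$$
The voters in $S$ pay only for projects in $X\cup(T\cap W)$. Since $B>b$,
$$r+\sum_{q\in X}z_q\ \ge\ \frac{|S|B}{n}-c(T\cap W)\ >\ c(Y).\tag{1}$$

Let $\tau$ be the largest of the numbers $r$ and $z_q$ for $q\in X$. By (1), $\tau>0$. There are nonnegative weights $(w_j)_{j\in S}$ with
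$$\sum_{j\in S}w_j=\tau,\qquad \sum_{j\in S\cap N_t}w_j\le c(t)\quad\text{for all }t\in Y.\tag{2}$$
Indeed, if $\tau=r$, take $w_j=r_j$ and use (C5). If $\tau=z_q$, take $w_j=d_j(q)$ and use (C6).

**Choice of the voter.** Let $L=\{t\in Y:c(t)<\tau\}$, and choose $i\in S$ minimizing $|L_i|$. This choice involves no satisfaction function. By (2),
$$\tau|L_i|\le\sum_{j\in S}w_j|L_j|=\sum_{t\in L}\ \sum_{j\in S\cap N_t}w_j\le c(L).$$
Define $\hat c(t)=\max\{\tau,c(t)\}$ and extend it additively. Then
$$\hat c(Y_i)=\tau|L_i|+c(Y_i\setminus L)\le c(Y).$$

If $Y_i=\emptyset$, there is nothing to prove. Otherwise let $p\in Y_i$ be arbitrary. Since $\hat c(p)\ge\tau\ge r$, inequality (1) gives
$$\hat c(Y_i-p)\le c(Y)-r<\sum_{q\in X}z_q.\tag{3}$$

**From money to satisfaction.** Let $\mu$ be DNS. For all $t\in Y$ and $q\in X$ we have
$$\frac{\mu(t)}{\hat c(t)}\,z_q\le\mu(q).\tag{4}$$
If $c(t)\le c(q)$, this follows from $\mu(t)\le\mu(q)$ and $z_q\le\tau\le\hat c(t)$. If $c(t)>c(q)$, the left side is at most $\rho(t)c(q)\le\rho(q)c(q)=\mu(q)$.

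Let $\lambda=\max_{t\in Y}\mu(t)/\hat c(t)>0$. By (3) and (4),
$$\mu(Y_i-p)\le\lambda\,\hat c(Y_i-p)<\lambda\sum_{q\in X}z_q\le\mu(X).$$
Add $\mu(T_i\cap W)+\mu(p)$ to both sides. The sets $X$ and $T_i\cap W$ are disjoint subsets of $W_S$, so $\mu(T_i)<\mu(W_S+p)$. ∎

**The new conclusion is strictly stronger.** Let the six voters be the edges of the complete graph on four vertices, and let $b=4$. There are five unit-cost projects. Four are the vertices, each approved by its incident edges. The fifth, $z$, is approved by the edges of a fixed 4-cycle.

No three voters share two projects. Hence every cohesive claim with $T\neq\emptyset$ has $|T|=1$ and $|S|\ge2$. The two edges outside the cycle share no project, so such an $S$ contains a voter approving $z$. Thus $W=\{z\}$ satisfies PJR-x for all DD functions.

Now let $S=N$ and let $T$ consist of the four vertices. Then $|W_S+p|=2=|T_i|$ for all $i$ and all $p\in T_i$, so uniform FPJR-x fails.

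## 3. Proof of Theorem 2

Let $\prec$ be a linear order on $P$. Say that $\mu$ *follows* $\prec$ if its density is nonincreasing along $\prec$. A *cost order* lists the projects by nondecreasing cost. Every DD function follows every cost order.

**The sweep rule.** Give each voter $b/n$ units of money, and consider the projects in the order $\prec$. If the approvers of the current project $p$ hold at least $c(p)$ in total, buy $p$ and collect its cost from them, say in order of their indices. Otherwise reject $p$.

This rule runs in polynomial time and returns an outcome $W$.

**Lemma 5.** Every claim $(S,T)$ has a voter $i\in S$ for whom either $T_i\subseteq W$ or the following holds. Let $p_0$ be the first project of $T_i\setminus W$. Then $\mu(W_S+p)>\mu(T_i)$ for every $\mu$ following $\prec$ and every $p\in T_i\setminus W$ with $c(p)\ge c(p_0)$.

*Proof.* Put $Y=T\setminus W$. We may assume that $Y_j\ne\emptyset$ for all $j\in S$. Let $f_j$ be the first project of $Y_j$, and let $Q=\{f_j:j\in S\}$. Choose $i$ so that $p_0=f_i$ is the last project of $Q$. Then $Q$ and $Y_i-p_0$ are disjoint subsets of $Y$.

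When a project $h\in Q$ was rejected, the voters $j\in S$ with $f_j=h$ held less than $c(h)$ in total. Balances never increase. So when $p_0$ is rejected, $S$ holds less than $c(Q)$, and has therefore spent more than $c(T)-c(Q)$.

At most $c(T\cap W)$ of this money went to projects in $T$. The rest went to
$$X=\{q\in W_S\setminus T:q\prec p_0\}.$$
Consequently,
$$c(X)>c(Y)-c(Q)\ge c(Y_i-p_0)\ge c(Y_i-p).$$
Projects in $X$ have density at least $\rho(p_0)$, and projects in $Y_i$ have density at most $\rho(p_0)$. Hence $\mu(X)>\mu(Y_i-p)$. Adding $\mu(T_i\cap W)+\mu(p)$ proves the lemma. ∎

**Part (a).** Sweep in a cost order. Every $p\in T_i\setminus W$ then has $c(p)\ge c(p_0)$, so Lemma 5 gives uniform FPJR-x for the DD functions.

**Part (b).** Suppose that no two curves of the family cross. Write $p\sqsubseteq q$ if every curve of the family gives $p$ at least the density it gives $q$. This relation is transitive, and it is total because there are no crossings. Break its ties to obtain a linear order $\prec$. Every function in the family follows $\prec$, so Lemma 5 with $p=p_0$ gives PJR-1 for all of them.

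Conversely, suppose that $s(x)/x>s(y)/y$ and $t(x)/x<t(y)/y$. Take one voter who approves $\lfloor b/x\rfloor$ projects of cost $x$ and $\lfloor b/y\rfloor$ projects of cost $y$. Any outcome $W$ spends at most $b/2$ on one of the two types. If this is the type of cost $x$, then
$$\mu_s(W)\le\frac b2\left(\frac{s(x)}x+\frac{s(y)}y\right).$$
The voter can claim the set $T$ of all projects of cost $x$, and
$$\mu_s(T)-\mu_s(W)\ge\frac b2\left(\frac{s(x)}x-\frac{s(y)}y\right)-s(x).$$
For large $b$ this exceeds the value of any single project, so PJR-1 fails for $s$. In the other case it fails for $t$, by symmetry.

**Part (c).** Sufficiency follows from (a). If $s(x)/x<s(y)/y$ for some $x<y$, then $s$ crosses the constant curve. By (b), the family does not even admit PJR-1. ∎

## 4. Proof of Theorem 3

Rescale the costs so that $b=n$. This does not change the classes DD and DNS. A claim now satisfies $c(T)\le|S|$.

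Both rules in this section consider each project once, in a cost order. Let $F_i(p)$ be the total cost of the projects approved by $i$ that were bought before $p$ is considered.

Given a DD function $\mu$ and a threshold $\theta\ge0$, we split $\mu=\mu^++\mu^-$ into the nonnegative additive functions
$$\mu^+(q)=c(q)\max\{\rho(q)-\theta,\,0\},\qquad \mu^-(q)=c(q)\min\{\rho(q),\,\theta\}.\tag{5}$$
The density of each is nonincreasing along the order.

### 4.1 Part (a): the core

Put $\Lambda=\alpha-1\ge\ln n+2$. Voter $i$ makes the following offer for $p$:
$$o_i(p)=\begin{cases}\dfrac{c(p)}{\max\{1,\ \Lambda(F_i(p)+c(p))\}}&\text{if }p\in A_i\text{ and }\Lambda F_i(p)<n,\\[2mm]0&\text{otherwise.}\end{cases}$$
The rule buys $p$ if and only if $\sum_i o_i(p)\ge c(p)$. It runs in polynomial time for rational $\alpha$. Let $W$ be the set of projects bought.

**Feasibility.** Fix a voter $i$. Let $q_1,\dots,q_k$ be the bought projects for which she made a positive offer, in order. They form an initial segment of $W_i$. For $j<k$ we have $F_i(q_j)+c(q_j)=F_i(q_{j+1})<n/\Lambda$, and
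$$o_i(q_j)\le\int_{F_i(q_j)}^{F_i(q_{j+1})}\frac{dx}{\max\{1,\Lambda x\}}.$$
The last offer, like every offer, is at most $1/\Lambda$. Therefore
$$\sum_{q\in W}o_i(q)\le\int_0^{n/\Lambda}\frac{dx}{\max\{1,\Lambda x\}}+\frac1\Lambda=\frac{\ln n+2}{\Lambda}\le1.$$
Summing over the voters gives $c(W)\le n$.

**Choice of the voter.** Fix a claim $(S,T)$ and put $Y=T\setminus W$. We may assume $Y\neq\emptyset$. Every project in $Y$ was rejected, so
$$\sum_{i\in S}\sum_{p\in Y_i}o_i(p)<c(Y)\le|S|.$$
Hence some $i\in S$ satisfies
$$\sum_{p\in Y_i}o_i(p)<1.\tag{6}$$
If $Y_i=\emptyset$, we are done. Otherwise let $\mu$ be any DD function, and let $p^*$ maximize $\mu$ over $Y_i$.

Let $\bar p$ be the first project of $Y_i$ with $\Lambda F_i(\bar p)\ge n$, and put $\theta=\rho(\bar p)$. If there is no such project, put $\theta=0$. Split $\mu$ as in (5).

**Bounding $\mu^-$.** We have
$$\mu^-(T_i)\le\theta n\le\Lambda\,\mu^-(W_i).\tag{7}$$
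The first inequality holds because $c(T_i)\le n$. The second is trivial if $\theta=0$. Otherwise it holds because the projects of $W_i$ preceding $\bar p$ have density at least $\theta$ and total cost at least $n/\Lambda$.

**Bounding $\mu^+$.** Let $p\in Y_i$ have $\mu^+(p)>0$. Then $p$ precedes $\bar p$, if the latter exists, so $\Lambda F_i(p)<n$. Since $p$ was rejected, $o_i(p)<c(p)$. The maximum in the definition of $o_i(p)$ therefore exceeds $1$, and
$$c(p)=\Lambda\,o_i(p)\,\bigl(F_i(p)+c(p)\bigr).$$
The density of $\mu^+$ is nonincreasing, so $F_i(p)\,\mu^+(p)/c(p)\le\mu^+(W_i)$. Multiplying the displayed equation by $\mu^+(p)/c(p)$ gives
$$\mu^+(p)\le\Lambda\,o_i(p)\,\bigl(\mu^+(W_i)+\mu(p^*)\bigr).$$
This also holds when $\mu^+(p)=0$. Summing over $Y_i$ and using (6), we obtain
$$\mu^+(Y_i)<\Lambda\bigl(\mu^+(W_i)+\mu(p^*)\bigr).\tag{8}$$

Finally, (7) and (8) give
$$\begin{aligned}\mu(T_i)&=\mu^+(T_i\cap W)+\mu^+(Y_i)+\mu^-(T_i)\\&<(\Lambda+1)\,\mu(W_i)+\Lambda\,\mu(p^*)\ \le\ \alpha\,\mu(W_i+p^*).\end{aligned}$$
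This proves (a). ∎

### 4.2 Part (b): EJR-x

Buy $p$ if and only if there is a nonempty group $G\subseteq N_p$ with
$$H_n\,(F_i(p)+c(p))\le|G|\qquad\text{for all }i\in G.$$
This can be tested in polynomial time by trying each value of $|G|$.

**Feasibility.** When $p$ is bought, charge $c(p)/|G|$ to each member of such a group $G$. Since $|G|$ is an integer, the charge to $i\in G$ is at most
$$\int_{F_i(p)}^{F_i(p)+c(p)}\frac{dx}{\lceil H_nx\rceil}.$$
For a fixed voter, these intervals have disjoint interiors and lie in $[0,n/H_n]$. Her total charge is thus at most
$$\int_0^{n/H_n}\frac{dx}{\lceil H_nx\rceil}=1.$$
Hence $c(W)\le n$.

**Guarantee.** Let $(S,T)$ be a cohesive claim with $T\not\subseteq W$, and let $p_0$ be the first project of $T\setminus W$. Since $p_0$ was rejected, some $i\in S$ has
$$H_n\,(F_i(p_0)+c(p_0))>|S|\ge c(T).$$

Let $\mu$ be DNS, and split it as in (5) with $\theta=\rho(p_0)$. Every project of $T$ with positive $\mu^+$-value precedes $p_0$ and so lies in $W_i$. Thus $\mu^+(T)\le\mu^+(W_i)$. Moreover,
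$$\mu^-(T)\le\theta\,c(T)<H_n\,\theta\,(F_i(p_0)+c(p_0))\le H_n\,\mu^-(W_i+p_0).$$
Adding the two bounds gives $\mu(T)<H_n\,\mu(W_i+p_0)$.

Every $p\in T\setminus W$ has $c(p)\ge c(p_0)$, and hence $\mu(p)\ge\mu(p_0)$. So the inequality also holds with $p$ in place of $p_0$. ∎

### 4.3 Part (c): the lower bound

Choose an integer $M\ge2$ so large that $\delta=(n+1)/M$ satisfies
$$\alpha(1+\delta)<\left(1+\tfrac1n\right)H_n-1.\tag{9}$$
Let $b=n$ and $\gamma_j=M^{\,j-n-1}$ for $j=1,\dots,n$. For every $j$ and every $S\subseteq N$ of size $j$, create a set $T^S$ of $j/\gamma_j$ projects. Each has cost $\gamma_j$ and is approved by exactly the voters in $S$. Call these the projects of *level* $j$.

Each $(S,T^S)$ is a cohesive claim. The function $\mu_j(p)=\min\{c(p),\gamma_j\}$ is DNS, and $\mu_j(T^S)=j$ when $|S|=j$.

Let $W$ be an outcome. Let $g_{ij}$ be the total cost of the projects in $W_i$ of level at most $j$. Put $g_j=\sum_i g_{ij}$ and $g_0=0$. A project $q$ of level above $j$ has $\mu_j(q)\le c(q)/M$, and every project has $\mu_j$-value at most $1/M$. Hence
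$$\mu_j(W_i+p)\le g_{ij}+\delta\qquad\text{for all }p\in P.$$

Suppose that $W$ has no violation of the kind stated in (c). Then every set of $k$ voters contains a voter with $\alpha(g_{ik}+\delta)\ge k$. So at least $n-k+1$ voters satisfy this inequality. The same voters satisfy $\alpha(g_{ij}+\delta)\ge k$ for every $j\ge k$.

Every real $x\ge0$ is at least the number of $k\in\{1,\dots,j\}$ with $x\ge k$. Apply this to $x=\alpha(g_{ij}+\delta)$ and sum over $i$ to get
$$\alpha\,(g_j+n\delta)\ge\sum_{k=1}^j(n-k+1).\tag{10}$$

A project of level $j$ has exactly $j$ approvers. Therefore
$$n\ge c(W)=\sum_{j=1}^n\frac{g_j-g_{j-1}}{j}=\sum_{j=1}^n\omega_jg_j,$$
where $\omega_j=\frac1j-\frac1{j+1}$ for $j<n$ and $\omega_n=\frac1n$. These weights are positive and satisfy $\sum_{j\ge k}\omega_j=1/k$. Multiplying (10) by $\omega_j$ and summing gives
$$\alpha\,n(1+\delta)\ge\sum_{k=1}^n\frac{n-k+1}{k}=(n+1)H_n-n.$$
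This contradicts (9). ∎

### 4.4 Exact PJR forces a factor of $n$

The guarantees of Theorems 2 and 3 cannot be provided by one rule. Let $b=n$, and let $M>n$ be an integer. Give each voter $M^2$ private projects of cost $1/M^2$, approved only by her. Add $nM$ common projects of cost $1/M$, approved by everyone.

Suppose $W$ satisfies PJR-x for cardinality satisfaction and contains $z$ common projects. Each voter can claim her private projects, so $|W_i|\ge M^2$ for all $i$. Thus
$$n\ge c(W)\ge\frac zM+\frac{n(M^2-z)}{M^2}=n+\frac{z(M-n)}{M^2},$$
which forces $z=0$. Then $c(W_i+p)\le1+1/M$ for all $i$ and $p$, while $N$ has a cohesive claim of cost $n$.

Letting $M\to\infty$, no rule satisfying PJR-x for cardinality satisfaction guarantees $\alpha$-EJR-x, or the $\alpha$-core, for cost satisfaction with any $\alpha<n$. This includes every rule covered by the theorem of [1].

## 5. Proof of Theorem 4

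We reduce from the following problem. Given nonnegative integers $a_1,\dots,a_{2m}$ and $t$, with $m\ge2$, decide whether some $m$ of the $a_\ell$ sum to $t$. This is NP-hard, since a Subset Sum instance with $m$ numbers can be padded with $m$ zeros.

Let $J\ge1$ be least with $K^J>t+\sum_\ell a_\ell$. Put
$$f_j=K^{\,j-J-1}\quad(0\le j\le J),\qquad \delta=f_1=K^{-J},\qquad b=m+t\delta+f_0.$$
There is one voter, who approves all of the following projects:

- an *item* of cost $1+a_\ell\delta$ for each $\ell=1,\dots,2m$;
- a *decoy* of cost $b-f_j$ for each $j=1,\dots,J$;
- $K^2(m+2)$ *fillers* of cost $f_j$ for each $j=0,\dots,J$.

The instance has polynomial size. Items and decoys cost at least $1$ and have density $1$. Fillers cost less than $1$ and have density $1-1/K$. By the choice of $J$, a set of items costs exactly $b-f_0$ if and only if it corresponds to a solution.

Let $W$ satisfy PJR-x for $\mu=\mu_s$. Such an outcome exists: any outcome maximizing $\mu$ is one. Let $g$ be $b$ minus the total cost of the items and decoys in $W$. The fillers in $W$ cost at most $g$ in total, so
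$$\mu(W)\le b-g/K.$$

The fillers of cost $f_J=1/K$ together cost more than $b$, so $W$ omits some filler. Let $p$ be a cheapest omitted filler, and let $f_j$ be its cost.

**Observation.** If some set $Z$ of items and decoys costs exactly $b-f_j$, then $g<Kf_j$.

Indeed, the voter can claim $Z+p$. PJR-x gives $\mu(W+p)>\mu(Z+p)$, and hence $b-g/K\ge\mu(W)>b-f_j$.

Suppose that $j\ge1$. A decoy then serves as $Z$, so $g<Kf_j$. But $W$ contains all fillers of cost $f_{j-1}$, so $g\ge K^2f_{j-1}=Kf_j$. This contradiction shows that $j=0$.

Now assume that the given instance has a solution. Taking it as $Z$, we get $g<Kf_0=\delta$. If $W$ contained a decoy of cost $b-f_h$, no item or other decoy would fit, and $g=f_h\ge\delta$. So $W$ contains no decoy.

The total cost of the items in $W$ is therefore a multiple of $\delta$ in $(b-\delta,b]$. The only such multiple is $b-f_0$. Thus a solution exists if and only if the items in $W$ form one, and a polynomial-time algorithm for finding $W$ would imply P = NP. With one voter, EJR-x and PJR-x coincide. ∎
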